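# Levinson's theorem and inverse scattering for the selfadjoint matrix Schrödinger operator with thresholds on the half line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the half-line matrix Schrödinger equation with $n$ distinct thresholds, a Schwartz-class potential, and the general selfadjoint boundary condition. We give necessary and sufficient conditions for a matrix function to be its open-channel scattering matrix. Apart from unitarity and local expansions, the only conditions are inequalities derived from Levinson's theorem. We also find the decay rate at which uniqueness is lost. If $\sigma^2$ is the distance between the extreme thresholds, the scattering data determine a potential of size $O(e^{-ax})$ when $a>\sigma$. For every $a<\sigma$ there is a continuum of such potentials with no bound states and the free scattering matrix.

## 1. Introduction

We study the coupled-channel Schrödinger equation
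$$-\psi''+[\Theta+V(x)]\psi=E\psi,\qquad x>0,\tag{1.1}$$
where $\Theta=\operatorname{diag}\{\theta_1,\dots,\theta_n\}$ and $0=\theta_1<\dots<\theta_n$. The numbers $\theta_l$ are the thresholds. The potential belongs to the class $\mathcal S$ of selfadjoint $n\times n$ matrix functions that are smooth on $[0,\infty)$ and decrease rapidly together with all derivatives.

By Proposition 4.3 of [1], every selfadjoint boundary condition can be written as
$$\beta\psi:=P_D\psi(0)+P_N\psi'(0)-\Lambda\psi(0)=0.\tag{1.2}$$
Here $P_D,P_N$ are complementary orthogonal projections and $\Lambda=\Lambda^\dagger=P_N\Lambda P_N$. Let $H$ be the resulting operator.

For $\Theta=0$, Aktosun and Weder [1] obtained the high-energy asymptotics of the scattering matrix and Levinson's theorem under the general boundary condition. These were steps toward a characterization of the scattering data. Agranovich and Marchenko [2] had given one in the Dirichlet case, and the general case was completed in [3].

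Particles with internal excitations and wires with several transverse modes lead instead to unequal thresholds. At energy $E$ only the channels with $\theta_l<E$ are open, and only the scattering matrix $S(E)$ between those channels can be observed.

For unequal thresholds, Newton [4] studied the Jost determinant and the analytic structure of $S$. Cox [5] extended the Marchenko equation; see also [6]. That equation uses amplitudes of closed channels, which are defined only for potentials with fast enough exponential decay. Many solvable examples, including phase-equivalent potentials, have been built by Darboux transformations [7]. To our knowledge, neither a characterization of the observable scattering matrices nor the decay needed for uniqueness was known.

This paper has two goals.

The first is the characterization, Theorem 8.1. A unitary function $S$ is the scattering matrix of (1.1)–(1.2) with $V\in\mathcal S$ if and only if it satisfies local conditions at the thresholds and at infinity, and certain explicit Levinson numbers are nonnegative. Unless $S$ is block diagonal, there is only one such number.

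The second is to decide when the data determine $V$. Theorem 9.1 shows that they do among potentials of size $O(e^{-ax})$ with $a>\sqrt{\theta_n}$. Theorem 9.2 shows that this fails for every $a<\sqrt{\theta_n}$, even without bound states. It also shows that for $n\ge2$ no potential is determined within $\mathcal S$ by its scattering matrix and eigenvalues. We do not treat repeated thresholds or the endpoint $a=\sqrt{\theta_n}$.

Our tools are the argument principle as used in [1], the Marchenko equation [2,5], and the matrix Darboux transformation [8]. The threshold conditions are precise forms of those of Wigner [9] and of Ross and Shaw [10]. Two ideas are added. The closed-channel amplitudes are chosen, subject only to matching at the thresholds. The resulting index defects are then removed by moving Blaschke factors from one channel to another.

Sections 2–4 treat the direct problem, and Section 5 proves Levinson's theorem. Sections 6 and 7 construct potentials. Sections 8 and 9 contain the main theorems.

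## 2. Scattering solutions

Write $E=k^2$ with $\operatorname{Im}k\ge0$. Let $k_l=(E-\theta_l)^{1/2}$ be the branch continuous in $k$ with $\operatorname{Im}k_l\ge0$, and put $K=\operatorname{diag}\{k_1,\dots,k_n\}$. Then $k_1=k$ and
$$0\le\operatorname{Im}k_1\le\dots\le\operatorname{Im}k_n.\tag{2.1}$$
A positive $E$ corresponds to $k>0$ unless stated otherwise.

Put $\theta_{n+1}=\infty$. For $\theta_p<E<\theta_{p+1}$, let $P$ project onto the $p$ open channels. We use the same letter for a diagonal matrix and for its open block. The standard basis is $e_1,\dots,e_n$. A solution is *regular* if it satisfies (1.2), and *free* if it solves (1.1) with $V=0$.

Let $[\varphi^\dagger;\psi]=\varphi^\dagger\psi'-\varphi'^\dagger\psi$ and $\beta^\sharp\psi=P_D\psi'(0)-P_N\psi(0)$. Then
$$[\varphi^\dagger;\psi](0)=(\beta\varphi)^\dagger\beta^\sharp\psi-(\beta^\sharp\varphi)^\dagger\beta\psi.\tag{2.2}$$
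A $p$-dimensional space of Cauchy data in $\mathbb C^{2p}$ is *Lagrangian* if the Wronskian vanishes on it.

**Proposition 2.1:** *Let $\theta_p\le E<\theta_{p+1}$.*

*(a) Each polynomially bounded solution differs by a rapidly decreasing function from a unique free solution in the first $p$ channels, called its free part. Every such free solution occurs. The solutions with zero free part form an $(n-p)$-dimensional space $\mathcal D(E)$.*

*(b) The Cauchy data at $0$ of the free parts of the regular, polynomially bounded solutions form a Lagrangian $L(E)\subset\mathbb C^{2p}$. It is smooth in $E$ on $[\theta_p,\theta_{p+1})$.*

*Proof:* Let $\psi_0$ be a polynomially bounded free solution. On $x\ge X$ consider
$$\psi_l(x)=\psi_{0,l}(x)+\int_x^\infty\frac{\sin k_l(y-x)}{k_l}(V\psi)_l(y)\,dy\qquad(l\le p),$$
$$\psi_l(x)=\psi_{0,l}(x)-\int_X^\infty\frac{e^{-|k_l||x-y|}}{2|k_l|}(V\psi)_l(y)\,dy\qquad(l>p).$$
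For large $X$, locally uniformly in $E$, this is a contraction in the norm $\sup|\psi|/(1+x)$. The kernels are smooth in $E$, with polynomially bounded derivatives. Hence $\psi$ is smooth in $E$ when $\psi_0$ is, and $\psi-\psi_0$ decreases rapidly with all derivatives in $x$ and $E$. Conversely, every polynomially bounded solution satisfies such equations. This proves (a).

By dimension, the polynomially bounded solutions are exactly those whose Wronskians with $\mathcal D(E)$ vanish. Let $m$ be the multiplicity of $E$ as an eigenvalue. The regular solutions form a Lagrangian, so the polynomially bounded ones form a space of dimension $p+m$. Their free parts have dimension $p$ and vanishing Wronskians. Thus $L(E)$ is Lagrangian.

To prove smoothness at $E_0$, take a smooth basis $h_i(E)$ of $\mathcal D(E)$ whose first $m$ members span the eigenfunctions at $E_0$. A regular solution $\varphi$ is polynomially bounded if and only if $[h_i^\dagger;\varphi](0)=0$ for all $i$. The first $m$ of these conditions vanish identically at $E_0$. Divide them by $E-E_0$.

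At $E_0$, on solutions satisfying the remaining conditions, the divided conditions read
$$0=[\partial_Eh_i^\dagger;\varphi](0)=-\int_0^\infty h_i^\dagger\varphi\,dx.$$
The new system therefore has a $p$-dimensional kernel at $E_0$, on which the free part is injective. So it has full rank near $E_0$, and the free parts of its kernel give $L(E)$ smoothly. ∎

For $\theta_p<E<\theta_{p+1}$, the Lagrangian property says that the free solutions with data in $L(E)$ are spanned by the columns of
$$e^{-iKx}K^{-1/2}+e^{iKx}K^{-1/2}S(E)\tag{2.3}$$
for a unique unitary $p\times p$ matrix $S(E)$. This is the *scattering matrix*. Equivalently,
$$L(E)=\{(Ac,Bc):c\in\mathbb C^p\},\qquad A=K^{-1/2}(S+I),\quad B=iK^{1/2}(S-I).\tag{2.4}$$
Smoothness of $L$ means smoothness of the unitary matrix $(B-iA)(B+iA)^{-1}$.

Put $\mu_j=1$ if $(e_j,0)\in L(\theta_j)$, and $\mu_j=0$ otherwise. Thus $\mu_j=1$ exactly when some regular solution at $E=\theta_j$ tends to $e_j$.

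## 3. The Jost determinant and the bound states

Individual Jost solutions are not well defined when some channels are closed. Suitable exterior products of them are.

For the next statement, regard $k_1,\dots,k_n$ as independent variables in $-\psi''+V\psi=K^2\psi$. Identify solutions with their Cauchy data.

**Proposition 3.1:** *Choose $r$ of the free solutions $e^{\pm ik_lx}e_l$, and let $w_0$ be their exterior product. Let $K$ vary in a set on which no chosen exponent $\pm ik_l$ has larger real part than an exponent not chosen. Then there is a unique exterior product $w$ of $r$ solutions asymptotic to $w_0$. It is smooth in $K$, and holomorphic in any variable that ranges over an open set.*

*Proof:* Let $\mathcal A$ and $\mathcal V(x)$ be the operators induced on $\bigwedge^r\mathbb C^{2n}$ by the free system and by $V$. Let $\lambda$ be the sum of the chosen exponents. The equation for $v=e^{-\lambda x}w$ is
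$$v(x)=w_0(0)-\int_x^\infty e^{(\lambda-\mathcal A)(y-x)}\mathcal V(y)v(y)\,dy.$$
The eigenvalues of $\lambda-\mathcal A$ have nonpositive real parts. The exponential and its derivatives in $K$ therefore grow at most polynomially. So the Volterra series converges and can be differentiated termwise. Truncating $V$ shows that $w$ is a limit of exterior products of solutions, hence is one. ∎

Return to $K=K(k)$. By (2.1) we may choose the solutions $e^{ik_lx}e_l$ with $l\ge j$. Call the result $w_j$, put $w_{n+1}=1$, and define
$$d_j(k)=\Big(\bigwedge\nolimits^{n-j+1}\beta\Big)w_j,\qquad D(k)=d_1(k).$$
The scalar $D$ is the Jost determinant. The function $d_j$ is holomorphic in $E$ off $[\theta_j,\infty)$, because it involves $k_1,\dots,k_{j-1}$ only through their squares.

Each $w_j$ represents a space of solutions, contained in the space of $w_1$. For $\operatorname{Im}k>0$ the latter consists of the $L^2$ solutions. For real $k$ with $\theta_p\le k^2<\theta_{p+1}$ and $j\le p$,
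$$w_j=f_j(k)\wedge\dots\wedge f_p(k)\wedge w_{p+1}.\tag{3.1}$$
Here $f_l(k)$ is any solution with free part $e^{ik_lx}e_l$, and $w_{p+1}$ represents $\mathcal D(E)$.

For large $|k|$, use the variables $\psi\pm(iK)^{-1}\psi'$. The free system becomes diagonal, and the perturbation is $O(\|V\|/|k|)$. Let $\iota_j$ be the matrix with columns $e_j,\dots,e_n$. Up to a factor $1+O(1/k)$, the product $w_j$ is then that of the columns of a solution $Y_j$ with
$$Y_j(0)=\iota_j+O(1/k),\qquad Y_j'(0)=ik\,[\iota_j+O(1/k)].$$
Hence, uniformly in $\operatorname{Im}k\ge0$,
$$\beta Y_j=(P_D+ikP_N)[\iota_j+O(1/k)].\tag{3.2}$$

**Proposition 3.2:** *The function $D$ has finitely many zeros in $\operatorname{Im}k\ge0$, all at real energies. If $E_0$ is not a threshold, the order of $D$ in $E-E_0$ is the multiplicity $m(E_0)$ of $E_0$ as an eigenvalue. At $\theta_j$ its order in $k_j$ is $2m(\theta_j)+\mu_j$.*

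*Proof:* Selfadjointness excludes nonreal energies. Near a real $E_0$ write $E-E_0=\tau^q$, with $q=2$ at a threshold and $q=1$ otherwise. Choose a basis $Y$ of the space of $w_1$ that is smooth in $\tau$ and holomorphic for $\operatorname{Im}k>0$. Put $J=\beta Y$. Then $D$ is $\det J$ times a nonvanishing factor, and the Taylor series of $J$ contains only powers of $\tau$.

The matrix $\mathcal M=(\beta^\sharp Y)J^{-1}$ is the Weyl function of $H$. As $E\to E_0$ vertically, $(E-E_0)\mathcal M$ tends to a matrix of rank $m(E_0)$. Since $\beta Y$ and $\beta^\sharp Y$ together have rank $n$, the same holds for $\tau^qJ^{-1}$.

The Taylor series of $J$ therefore has a Smith form $\operatorname{diag}\{\tau^{\nu_i}\}$ with all $\nu_i\le q$ and exactly $m(E_0)$ exponents equal to $q$. This settles the case $q=1$.

At $\theta_j$, the number of positive exponents is $\dim\ker J$. A regular solution in the space of $w_1$ has zero flux. By (3.1), its coefficients of $f_1,\dots,f_{j-1}$ vanish. Hence $\dim\ker J=m(\theta_j)+\mu_j$, which gives the stated order.

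All zeros are thus isolated, and by (3.2) they form a bounded set. ∎

## 4. Threshold and large-$k$ behavior

We first examine the free equation with an energy-dependent boundary condition.

**Proposition 4.1:** *Let $\{(A(E)c,B(E)c)\}\subset\mathbb C^{2j}$ be a smooth family of Lagrangians near $\theta_j$. Put $\mu=1$ if it contains $(e_j,0)$ at $\theta_j$, and $\mu=0$ otherwise. On the first $j$ channels define*
$$T=A(B-iKA)^{-1}-\tfrac i2K^{-1}.$$
*Then $(B-iKA)^{-1}=O(1/k_j)$ and*
$$T=i(\mu-\tfrac12)k_j^{-1}e_je_j^\dagger+O(1),\qquad k_j\to0.\tag{4.1}$$
*For real $E\ne\theta_j$ near $\theta_j$, the columns of*
$$\Psi_0=(4\pi)^{-1/2}\big(e^{-iKx}K^{-1/2}-2ie^{iKx}TK^{1/2}\big)P\tag{4.2}$$
*have their Cauchy data in the Lagrangian, and*
$$2iTKPT^\dagger=T(I-P)-(I-P)T^\dagger+\tfrac i2K^{-1}P.\tag{4.3}$$

*Proof:* Suppose that $(B-iKA)c=0$ at $\theta_j$. Since $\operatorname{Im}c^\dagger A^\dagger Bc=0$, the vector $Ac$ is a multiple of $e_j$, and then $Bc=0$. If $\mu=0$, the matrix is therefore invertible.

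If $\mu=1$, its kernel is spanned by a vector $c$ with $Ac=e_j$. Its left kernel is spanned by $e_j^\dagger$, since $e_j^\dagger B=c^\dagger B^\dagger A=0$. To first order in $k_j$ the matrix changes by $-ik_je_je_j^\dagger A$. So its inverse is $ik_j^{-1}ce_j^\dagger+O(1)$. This proves (4.1).

The assertion about (4.2) follows by substitution. For (4.3), put
$$M(K)=A(B-iKA)^{-1}=(B^\dagger-iA^\dagger K)^{-1}A^\dagger.$$
Then $M(K)-M(K')=iM(K)(K-K')M(K')$ and $M(K)^\dagger=M(-\bar K)$. Hence $M-M^\dagger=2iMKPM^\dagger$, which is (4.3). ∎

The open block of $T$ is $\frac i2K^{-1/2}SK^{-1/2}$. Consequently, for $a<j$,
$$S_{jj}(\theta_j+0)=2\mu_j-1,\qquad S_{aj}(\theta_j+0)=S_{ja}(\theta_j+0)=0.\tag{4.4}$$

Call a matrix function $S$ *admissible* if it has the following three properties. All expansions are understood to be termwise differentiable.

1. **(I)** On $(\theta_p,\theta_{p+1})$, $S$ is a unitary $p\times p$ matrix, and the Lagrangian (2.4) extends smoothly to $[\theta_p,\theta_{p+1})$.
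2. **(II)** For $a,b<j$, the entry $S_{ab}$ has the same asymptotic expansion in powers of $k_j$ on the two sides of $\theta_j$.
3. **(III)** As $k\to+\infty$, $S\sim\sum_{r\ge0}S_r(ik)^{-r}$ with $S_r=S_r^\dagger$.

**Proposition 4.2:** *The scattering matrix of $H$ is admissible, and $S_0=P_N-P_D$.*

*Proof:* Property (I) is Proposition 2.1.

For (II), put $R=K^{-1/2}SK^{1/2}$. By Cramer's rule $R_{ab}=-D_{ab}/D$, where $D_{ab}$ is obtained from $D$ by replacing $f_a(k)$ with $f_b(-k)$ in (3.1).

Apply Proposition 3.1 with $k_1,\dots,k_{j-1}$ real and $k_j$ in the closed upper half plane. Both $D$ and $D_{ab}$ are smooth there and holomorphic in $k_j$. Each therefore has the same Taylor series along $k_j>0$ as along $k_j\in i\mathbb R^+$. The series of $D$ is nonzero by Proposition 3.2, and $S$ is bounded. This gives (II).

For (III), let $f(k,x)\sim e^{iKx}$ be the Jost solution for real $k$ with $|k|$ large. Expand $e^{i(K-k)x}\sim\sum p_r(x)(ik)^{-r}$, where the $p_r$ are polynomials. Define rapidly decreasing $q_r$ by
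$$q_0=0,\qquad 2q_{r+1}'=-q_r''+(\Theta+V)q_r+Vp_r.$$
Then $e^{iKx}+e^{ikx}\sum_{r\le N}q_r(ik)^{-r}$ solves (1.1) with an $L^1$ error $O(k^{-N})$.

The Volterra equation now gives expansions of $f(k,0)$ and $f'(k,0)$, with the same coefficients at $+\infty$ and $-\infty$. They may be differentiated, since every $k$-derivative is polynomially bounded.

By (3.2), the matrix $R=-[\beta f(k)]^{-1}\beta f(-k)$ has such an expansion, with leading term $P_N-P_D$. So does $S=(K/k)^{1/2}R(K/k)^{-1/2}$. As formal series, $S(-k)=S(k)^{-1}=S(k)^\dagger$. This is (III). ∎

## 5. Levinson's theorem

Say that an admissible $S$ *splits at $j$* if $S_{ab}=S_{ba}=0$ identically whenever $a<j\le b$. Every $S$ splits at $1$.

If $S$ splits at $j$, let $S^{[j]}$ be its block on the channels $l\ge j$. Using a continuous argument on each interval, define
$$\Delta_j=\sum_{p=j}^n\Big[\arg\det S^{[j]}(\theta_p+0)-\arg\det S^{[j]}(\theta_{p+1}-0)\Big],$$
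$$N_j(S)=\frac{\Delta_j}{2\pi}+\frac14\sum_{l=j}^n\big[S_{ll}(\infty)-S_{ll}(\theta_l+0)\big].\tag{5.1}$$

**Theorem 5.1:** *Let $S$ be the scattering matrix of $H$.*

*(a) The number of eigenvalues of $H$, with multiplicities and including those in $[0,\infty)$, is $N_1(S)$.*

*(b) If $S$ splits at $j$, then $N_j(S)\ge0$.*

In (b) the potential need not be block diagonal.

*Proof:* Suppose that $S$ splits at $j$. Let $\theta_p<E<\theta_{p+1}$ and $j\le l\le p$. By (2.3),
$$\beta f_l(-k)+\sum_{a=j}^p\beta f_a(k)R_{al}\in\beta\mathcal D(E).$$
With (3.1) this gives
$$d_j(-k)=(-1)^{p-j+1}\det S^{[j]}(E)\,d_j(k).\tag{5.2}$$
Locally $|D|\le C|d_j|$. So $d_j$ has finitely many real zeros, each of finite order.

Let $\ell_0$ be the linear functional giving the coefficient of $e_j\wedge\dots\wedge e_n$. For $j=1$ take $\ell=\ell_0$. For $j>1$ choose $\ell$ close to $\ell_0$ so that it annihilates neither a nonzero value of $d_j$ on the cut $[\theta_j,\infty)$ nor a leading Taylor coefficient at a zero there. This is possible because a smooth family of complex hyperplanes with one real parameter has measure zero. Put $d=\ell(d_j)$.

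Since $S_0$ splits, so does $P_N$. The rank of $P_N$ on the channels $l\ge j$ is
$$r=\tfrac12\sum_{l\ge j}[1+S_{ll}(\infty)].$$
By (3.2), $d_j=O(k^r)$ and $\ell_0(d_j)=(ik)^r[1+O(1/k)]$. So $\arg d$ increases by $\pi r+O(|\ell-\ell_0|)+o(1)$ along a large circle in the $E$-plane.

Apply the argument principle in the plane cut along $[\theta_j,\infty)$, with small discs removed around the thresholds and zeros on the cut. By (5.2), the two banks contribute $\Delta_j$ in the limit, and $d$ has equal orders on the two banks.

Let $o_l$ be the order of $d$ in $k_l$ at $\theta_l$, for $l\ge j$. Let $Z$ be the total order of its other zeros, counting those on the cut once. Then
$$2\pi Z+\pi\sum_{l\ge j}o_l=\Delta_j+\pi r+O(|\ell-\ell_0|).$$
By (4.4) this becomes
$$N_j(S)=Z+\tfrac12\sum_{l\ge j}(o_l-\mu_l)+O(|\ell-\ell_0|).$$
For $j=1$, Proposition 3.2 gives (a).

If $\mu_l=1$ and $l\ge j$, the space of $w_j$ at $\theta_l$ contains a nonzero regular solution. Hence $o_l\ge\mu_l$. Letting $\ell\to\ell_0$ proves (b). ∎

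## 6. Transformations

For $E<0$ put $\kappa_l=(\theta_l-E)^{1/2}$. The numbers $\pm\kappa_l$ are distinct. By standard asymptotic integration [11], every nonzero solution is a constant multiple of
$$e^{\pm\kappa_lx}[e_l+\rho(x)],$$
with $\rho$ rapidly decreasing. We say that it has *type $\pm l$*.

For $E_0<0$, let $\Phi^\pm_{l,E_0}(E)$ be the diagonal matrix whose $l$th entry is
$$\Big(\frac{k_l+is}{k_l-is}\Big)^{\pm1},\qquad s=(\theta_l-E_0)^{1/2},$$
and whose other diagonal entries are $1$.

For a product $\Phi$ of such factors, let $t_j(\Phi)$ be the number of plus factors minus the number of minus factors in the channels $l\ge j$. The matrices $S$ and $\Phi S\Phi$ split at the same indices. At those indices (5.1) gives
$$N_j(\Phi S\Phi)=N_j(S)+t_j(\Phi).\tag{6.1}$$

**Proposition 6.1:** *In each of the following cases there are a potential $\tilde V\in\mathcal S$ and a boundary condition with the same $P_D$ whose scattering matrix is $\Phi S\Phi$.*

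*(a) $E_1<0$ is not an eigenvalue, $u_1$ is a regular solution of type $+j$ at $E_1$, and $\Phi=\Phi^+_{j,E_1}$. A simple eigenvalue $E_1$ is added.*

*(b) $E_1<0$ is a simple eigenvalue, its eigenfunction $u_1$ has type $-l$, and $\Phi=\Phi^-_{l,E_1}$. The eigenvalue $E_1$ is removed.*

*(c) $E_1\ne E_2$ are negative and are not eigenvalues, $u_1$ is regular of type $+j$ at $E_1$, $u_2$ has type $-l$ at $E_2$, $[u_1^\dagger;u_2](0)\ne0$, and $\Phi=\Phi^+_{j,E_1}\Phi^-_{l,E_2}$.*

*The eigenvalues and their multiplicities are otherwise unchanged.*

*Proof:* Let $u$ be the matrix with columns $u_\nu$, and put $\mathcal E=\operatorname{diag}\{E_\nu\}$. In (a) take $\Omega=1+\int_0^x|u_1|^2$. In (b) take $\Omega=-\int_x^\infty|u_1|^2$. In (c) take
$$\Omega_{11}=\int_0^x|u_1|^2,\qquad\Omega_{22}=-\int_x^\infty|u_2|^2,\qquad\Omega_{12}=\overline{\Omega_{21}}=\frac{[u_1^\dagger;u_2]}{E_1-E_2}.$$
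In all cases $\Omega$ is invertible on $[0,\infty)$; in (c) its determinant is negative. Moreover,
$$\Omega'=u^\dagger u,\qquad\mathcal E\Omega-\Omega\mathcal E=[u^\dagger;u].$$

Put $v=u\Omega^{-1}$ and $\tilde V=V-2(vu^\dagger)'$. For a solution $\psi$ at an energy $E\ne E_\nu$, put
$$\omega=(\mathcal E-E)^{-1}[u^\dagger;\psi],\qquad\tilde\psi=\psi-v\omega.\tag{6.2}$$
Differentiation gives $\omega'=u^\dagger\psi$ and $-v''+(\Theta+\tilde V)v=v\mathcal E$. It follows that $\tilde\psi$ solves (1.1) with the potential $\tilde V$.

Normalize $u_\nu$ to be asymptotic to $e^{s_\nu x}$ times a basis vector. Then $e^{-(s_\mu+s_\nu)x}\Omega_{\mu\nu}$ tends rapidly to $1/(s_\mu+s_\nu)$ if the two channels agree, and to $0$ otherwise. The limit matrix is invertible, so $\tilde V\in\mathcal S$.

At infinity, (6.2) multiplies $e^{zx}e_l$ by a rational function of $z$. This function tends to $1$ as $z\to\infty$. For each $u_\nu$ in channel $l$ it vanishes at $s_\nu$ and has a simple pole at $-s_\nu$, and it has no other poles. It is therefore $\prod(z-s_\nu)/(z+s_\nu)$. So $e^{\pm iKx}$ is multiplied by $\Phi^{\pm1}$.

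Now let $\psi$ be regular, so that $\omega_1(0)=0$. In (c) we also have $(\Omega^{-1})_{22}(0)=0$. At $x=0$ the pair
$$(\tilde\psi,\ \tilde\psi'+vu^\dagger\tilde\psi)=(\psi,\psi')-(u,u')\Omega^{-1}\omega$$
therefore consists of the Cauchy data of $\psi-cu_1$ for some constant $c$. Hence $\tilde\psi$ satisfies (1.2) with $\Lambda$ replaced by $\Lambda-P_N(vu^\dagger)(0)P_N$. The new scattering matrix is thus $\Phi S\Phi$.

Finally, $|\tilde\psi|^2=|\psi|^2-(\omega^\dagger\Omega^{-1}\omega)'$. For an eigenfunction both boundary terms vanish. So the eigenspaces at energies other than the $E_\nu$ are mapped isometrically. In (a), $v$ is an additional eigenfunction. By Theorem 5.1 and (6.1), there are no others. ∎

**Proposition 6.2:** *If $E_1<0$ is not an eigenvalue, there are regular solutions at $E_1$ of every type $+j$. The solutions required in Proposition 6.1(c) exist in the following cases:*

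*(a) $l\le j$, for any distinct negative $E_1,E_2$ that are not eigenvalues;*

*(b) $l=j+1$, for some $E_1,E_2$, if $H$ has no eigenvalues and $S$ does not split at $l$.*

*Proof:* Let $E<0$ not be an eigenvalue. No nonzero regular solution decays. So the regular solutions of types $+1,\dots,+j$ span a space $\mathcal R_j(E)$ of dimension $j$.

Let $\mathcal D_l(E)$ be the space of $w_l$. It is spanned by solutions of types $-l,\dots,-n$, and $\beta$ is injective on it. Wronskians between $\mathcal R_j(E)$ and $\mathcal D_{j+1}(E)$ vanish at infinity. By (2.2), $\beta^\sharp\mathcal R_j(E)$ is therefore the orthogonal complement of $\beta\mathcal D_{j+1}(E)$.

It follows that generic $u_1\in\mathcal R_j(E_1)$ and $u_2\in\mathcal D_l(E_2)$ are suitable unless
$$\beta\mathcal D_l(E_2)\subset\beta\mathcal D_{j+1}(E_1).$$
For $l\le j$ this inclusion is impossible by dimension.

Suppose that $l=j+1$ and that the inclusion holds for all $E_1,E_2$. Then $\beta\mathcal D_l(E)$ is independent of $E<0$. By analytic continuation, $d_l(k)$ is a multiple of one fixed vector for all $\operatorname{Im}k\ge0$.

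Wherever $D\ne0$ on the real axis, the spaces of $w_l(k)$ and $w_l(-k)$ then have the same image under $\beta$. By (3.1), $S_{ab}=0$ for $a<l\le b$. By unitarity and continuity, $S$ splits at $l$. ∎

## 7. The Marchenko equation

In this section $S$ is an arbitrary admissible function.

Call a scalar function $h$ on $\mathbb R$ *tame* if:

- it is smooth except at finitely many points;
- it has the same differentiable expansion in powers of $1/k$ at $+\infty$ and $-\infty$;
- near each exceptional point $k_0$ it is the boundary value of a smooth function $\tilde h$ in $\operatorname{Im}k>0$, with $\tilde h=O(|k-k_0|^{-1/2})$ and $\bar\partial\tilde h=O((\operatorname{Im}k)^N)$ for all $N$.

**Proposition 7.1:** *If $h$ is tame, the distribution $\int_{\mathbb R}e^{ik_ax+ik_by}h(k)\,dk$ on $x,y>0$ is a Schwartz function on the closed quadrant.*

*Proof:* The Borel–Ritt theorem gives a bounded holomorphic function in $\operatorname{Im}k>-1/2$ with the same expansion as $h$. Its contribution vanishes by Cauchy's theorem, so we may subtract it.

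A partition of unity then gives an extension $\tilde h$ supported in $0\le\operatorname{Im}k\le1$ and decreasing rapidly at infinity, with
$$|\bar\partial\tilde h|\le C_N(\operatorname{Im}k)^N(1+|k|)^{-N}\quad\text{for all }N.$$
By Stokes' theorem the integral is a constant times $\iint e^{ik_ax+ik_by}\bar\partial\tilde h$. By (2.1) the exponential has modulus at most $e^{-(x+y)\operatorname{Im}k}$. Derivatives in $x$ and $y$ add only powers of $k_a$ and $k_b$. ∎

We now choose the closed-channel amplitudes. Extend the Lagrangian (2.4) smoothly a little below each $\theta_j$, and let $T^{(j)}$ be the matrix of Proposition 4.1. If $S$ is block diagonal, choose extensions with the same blocks.

For $\theta_p<E<\theta_{p+1}$, write $o$ for the open channels, and put $c=p+1$ if $p<n$. Let $\chi(E)$ be a real cutoff equal to $1$ near $\theta_c$, with small support. Define an $n\times n$ matrix $T$ by
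$$T_{oo}=\tfrac i2K^{-1/2}SK^{-1/2},\qquad T_{co}=\chi T^{(c)}_{co},\qquad T_{cc}=\chi^2T^{(c)}_{cc},\qquad T_{oc}=2iT_{oo}KT_{co}^\dagger,\tag{7.1}$$
with all other entries zero. Then (4.3) holds block by block. Put $T(-k)=T(k)^\dagger$.

The entries of $kT$ are tame. At infinity this follows from (III), and at $k=0$ the function $kT$ is smooth by Proposition 4.1.

Near $\theta_j$ with $j\ge2$, property (II) shows that $T-T^{(j)}$ is a smooth function of $E$ vanishing for $E\ge\theta_j$. Extend this difference almost analytically in $E$, and do the same for the matrices $A,B$ defining $T^{(j)}$. The proof of (4.1) is valid for complex $k_j$, so
$$\bar\partial T=O(|\operatorname{Im}E|^N|k_j|^{-2})=O(|\operatorname{Im}E|^{N-1}).$$

Let $\Phi_*=\prod_l\Phi^+_{l,-1}$, and put $T_m=\Phi_*^mT\Phi_*^m$ for $m\ge0$. This matrix also satisfies (4.3), and $kT_m$ is tame. Define $\Psi_m$ by (4.2) with $T_m$ in place of $T$, and put
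$$W_mg(x)=\int_0^\infty\Psi_m(E,x)g(E)\,dE,\qquad g\in\mathfrak h:=\bigoplus_lL^2(\theta_l,\infty).$$
The operator $W_m$ is bounded from $\mathfrak h$ to $L^2(\mathbb R^+;\mathbb C^n)$. Indeed, its open part is bounded by Plancherel's theorem, and its closed part is Hilbert–Schmidt by (4.1).

Using (4.3) we compute
$$\Psi_m(x)\Psi_m(y)^\dagger=\frac{\cos K(x-y)}{2\pi K}P+\frac{e^{iKx}T_me^{iKy}-e^{-i\bar Kx}T_m^\dagger e^{-i\bar Ky}}{2\pi i}.$$
Integration over $E$ gives
$$W_mW_m^\dagger=I+F_m,\qquad F_m(x,y)=\frac1{\pi i}\int_{\mathbb R}e^{iKx}T_me^{iKy}\,k\,dk.\tag{7.2}$$
The kernel $F_m$ is Schwartz by Proposition 7.1.

**Proposition 7.2:** *The operator $W_m$ is injective for large $m$.*

*Proof:* We first show that $\ker W_0$ is finite dimensional. Write $u\in L^2(\mathbb R;\mathbb C^n)$ as
$$u(x)=(4\pi)^{-1/2}\int_0^\infty K^{-1/2}\big(e^{-iKx}\alpha+e^{iKx}\gamma\big)\,dE,\qquad\alpha,\gamma\in\mathfrak h.$$
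Then $\|u\|^2=\|\alpha\|^2+\|\gamma\|^2$. Define $\mathcal J(\alpha,\gamma)=(S^\dagger\gamma,S\alpha)$, and let $1_\pm$ denote restriction to $\pm x>0$.

We claim that $1_-\mathcal J1_-$ is compact. The entry $(a,b)$ of $\mathcal J$ has the symbol $S_{ab}$ for $k>0$ and $\overline{S_{ba}}$ for $k<0$. Its norm is at most the supremum of that symbol.

- If $a=b$, the symbol is a continuous function of $k_a$ on $\mathbb R\cup\{\infty\}$, by (II), (III) and (4.4). The compression is a Hankel operator with continuous symbol, so it is compact.
- If $a\ne b$, the symbol is continuous on $\mathbb R\cup\{\infty\}$ when extended by zero to $k^2\le\max(\theta_a,\theta_b)$. Approximate it uniformly by smooth symbols that vanish near this interval and are constant near $\infty$. After reversing the signs of $k,x,y$, Proposition 7.1 shows that each approximant has a Schwartz kernel on $x,y<0$.

This proves the claim.

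Let $W_0g=0$, and let $u$ correspond to $(g,Sg)$. Then $u=\mathcal Ju$, and $1_+u$ is minus the closed part of $W_0g$. Also
$$1_-u=1_-\mathcal J1_-u+1_-\mathcal J1_+u.$$
So $g\mapsto u$ is compact on $\ker W_0$. Since $\|u\|=\sqrt2\,\|g\|$, the kernel is finite dimensional.

Next put $\Sigma=(\Theta+I)^{1/2}$ and
$$Zh(x)=h(x)-2\Sigma\int_x^\infty e^{-\Sigma(y-x)}h(y)\,dy.$$
This operator multiplies $e^{iKx}$ by $\Phi_*^{-1}$ and $e^{-iKx}P$ by $\Phi_*$. Therefore
$$ZW_{m+1}\Phi_*^{-m-1}=W_m\Phi_*^{-m}.$$
The kernels of $W_m\Phi_*^{-m}$ thus decrease. If none is trivial, they share an element $g\ne0$.

Let $u$ correspond to $(g,Sg)$, and let $l$ be the least index with $u_l\ne0$. Then $g=0$ for $E<\theta_l$, so the closed part contributes nothing to component $l$.

The equations $W_m\Phi_*^{-m}g=0$ now say that $(\Phi_*)_{ll}^m\hat u_l$, as a function of $k_l$, belongs to the Hardy space $H^2(\mathbb C^+)$ for every $m$. Hence $\hat u_l$ has a zero of infinite order at $i(\theta_l+1)^{1/2}$. This forces $u_l=0$, a contradiction. ∎

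**Proposition 7.3:** *For large $m$, $\Phi_*^mS\Phi_*^m$ is the scattering matrix of an operator (1.1)–(1.2) with $V\in\mathcal S$. Its eigenvalues are negative and simple, and it decouples at every index at which $S$ splits.*

*Proof:* By (7.2), the range of $W_m$ is closed and has finite codimension. The functions $e^{-\kappa_l(E)x}e_l$ with $E<0$ span a dense subspace of $L^2$, even when finitely many energies are omitted. Choose some of them, $h_1,\dots,h_N$, at distinct energies $E_\nu$, to form a basis modulo that range.

The operator $W(g,c)=W_mg+\sum c_\nu h_\nu$ is then a bijection from $\mathfrak h\oplus\mathbb C^N$ to $L^2$. Hence $WW^\dagger=I+F$ is strictly positive, where
$$F(x,y)=F_m(x,y)+\sum_\nu h_\nu(x)h_\nu(y)^\dagger,\qquad F_{xx}-F_{yy}=\Theta F-F\Theta.$$

For each $x\ge0$, solve the Marchenko equation
$$G(x,y)+F(x,y)+\int_x^\infty G(x,z)F(z,y)\,dz=0,\qquad y\ge x.\tag{7.3}$$
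After the shift $y\mapsto y-x$, the operators to be inverted are smooth in $x$ and uniformly positive. So $G$ is Schwartz on $0\le x\le y$. The matrix $G(x,x)$ is selfadjoint because $F$ is. Thus
$$V(x):=-2\frac d{dx}G(x,x)\in\mathcal S.$$

Differentiate (7.3) and integrate by parts. This shows that $G_{xx}-G_{yy}-[\Theta+V(x)]G+G\Theta$ solves the homogeneous form of (7.3), so it vanishes. Writing $G$ also for the Volterra operator with this kernel, we obtain
$$(-\partial_x^2+\Theta+V)(I+G)=(I+G)(-\partial_x^2+\Theta).\tag{7.4}$$

By (7.3), the operator $(I+G)(I+F)(I+G)^\dagger-I$ has a kernel supported in $y\le x$. It is selfadjoint, so it is zero. Therefore $\mathcal U=(I+G)W$ is unitary.

Let $H$ be the image under $\mathcal U$ of multiplication by $E$ on $\mathfrak h$ and by the $E_\nu$ on $\mathbb C^N$. By (7.4), $H$ is a selfadjoint restriction of the maximal operator of (1.1). It is therefore given by a boundary condition (1.2).

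Testing with functions $g$ of small support shows that the columns of $(I+G)\Psi_m$ are regular solutions. They differ from those of $\Psi_m$ by $o(1)$ at infinity, which identifies the scattering matrix. Every step respects the blocks of $S$. ∎

## 8. Characterization of the scattering matrix

**Theorem 8.1:** *A matrix function $S$ is the scattering matrix of (1.1), for some $V\in\mathcal S$ and some selfadjoint boundary condition, if and only if it satisfies (I)–(III) and*
$$N_j(S)\ge0\quad\text{for every }j\text{ at which }S\text{ splits}.$$
*In that case $N_1(S)$ is an integer and equals the number of bound states, and $P_D=(I-S_0)/2$. The eigenvalues can be placed at any $N_1(S)$ distinct negative numbers.*

*Proof:* Necessity follows from Proposition 4.2 and Theorem 5.1.

For sufficiency, start from the operator of Proposition 7.3. Remove all its eigenvalues by Proposition 6.1(b). Each eigenfunction lies in one block, so the decoupling persists. We obtain an operator without eigenvalues whose scattering matrix is $\Phi_0S\Phi_0$, for some product $\Phi_0$ of the factors of Section 6.

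Suppose that $S$ splits at $j$. Apply Theorem 5.1(a) to the decoupled operator on the channels $l\ge j$. It gives $N_j(\Phi_0S\Phi_0)=0$, so
$$t_j(\Phi_0)=-N_j(S).$$
In particular, $N_1(S)$ is an integer.

Let $E_\nu$ be the prescribed eigenvalues. Put $\Phi_1=\prod_\nu\Phi^+_{1,E_\nu}$ and $\Phi=(\Phi_0\Phi_1)^{-1}$. Then $t_1(\Phi)=0$, and $t_j(\Phi)=N_j(S)\ge0$ at every splitting index $j\ge2$. We realize $\Phi$ by repeated use of Proposition 6.1(c), which creates no eigenvalues.

Fix $j\ge2$.

- If $t_j(\Phi)>0$, apply that many transformations with a plus factor in channel $j$ and a minus factor in channel $j-1$. They exist by Proposition 6.2(a).
- If $t_j(\Phi)<0$, then $S$ does not split at $j$. By Proposition 6.2(b) we can apply $|t_j(\Phi)|$ transformations in the opposite direction.

Each of these transformations affects $t_j$ only. After all $j$ have been treated, the factor still required has equally many plus and minus factors in every channel. It is therefore a product of matrices $\Phi^+_{l,E'}\Phi^-_{l,E''}$ with $E'\ne E''$. Proposition 6.2(a) supplies these.

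The scattering matrix is now $\Phi_1^{-1}S\Phi_1^{-1}$. Adding the eigenvalues $E_\nu$ in channel $1$ by Proposition 6.1(a) gives $S$. ∎

The asymmetry between low and high channels is a true feature of the problem. Take $n=2$ and $\Phi=\Phi^+_{2,E_1}\Phi^-_{1,E_2}$ with $E_1\ne E_2$. Then the diagonal matrix $-\Phi^2$ is a scattering matrix, although its first entry violates the one-channel Levinson theorem. The matrix $-\Phi^{-2}$ is not a scattering matrix, because it has $N_2=-1$.

## 9. Uniqueness and the critical decay rate

Put $\sigma=\sqrt{\theta_n}$, and suppose that
$$V\in\mathcal S,\qquad\|V(x)\|\le Ce^{-ax}.\tag{9.1}$$
When $a>\sigma$, the proof below shows that every eigenfunction has the form
$$e^{iKx}c+o(e^{-x\operatorname{Im}k_n})$$
for a unique vector $c$. The *normalization matrix* of an eigenvalue is $\sum c_ic_i^\dagger$, summed over an orthonormal basis of its eigenspace.

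**Theorem 9.1:** *Among potentials satisfying (9.1) with $a>\sigma$, both $V$ and the boundary condition are determined by the eigenvalues, their normalization matrices, and the values of $S$ on any interval in $(\theta_n,\infty)$.*

*Proof:* We first construct a kernel $G$ satisfying (7.4). In the variables $\xi=(x+y)/2$ and $\eta=(y-x)/2$, the required equation is
$$G(\xi,\eta)=\frac12\int_\xi^\infty V+\int_\xi^\infty\!\!\int_0^\eta\big[V(\xi'-\eta')G+\Theta G-G\Theta\big]\,d\eta'\,d\xi'.$$
Measure the Hilbert–Schmidt norm of $G$ against the weight
$$\exp\Big(-a\xi+b\eta+\lambda\int_{\xi-\eta}^\infty\|V\|\Big),\qquad\sigma<b<a.$$
The integral operator then has norm at most $\sigma^2/(ab)+1/(\lambda b)$. This is less than $1$ for large $\lambda$. Hence $G$ exists and, in the original variables,
$$\|G(x,y)\|\le Ce^{-(a+b)x/2-(a-b)y/2}.\tag{9.2}$$

The injective operator $I+G$ maps bounded free solutions to bounded solutions, and decaying ones to decaying ones. By dimension it is onto in both cases. In particular, every eigenfunction equals $(I+G)e^{iKx}c$. Since $\operatorname{Im}(k_n-k_1)\le\sigma<a$, estimate (9.2) gives the asymptotics stated before the theorem.

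Put $f=(I+G)e^{iKx}$. For each open channel $l$ define the column
$$R_l=-(\beta f)^{-1}\beta\big[(I+G)e^{-ik_lx}e_l\big]\in\mathbb C^n.$$
By (9.2), it is meromorphic near $(\theta_l,\infty)$, with $k_j$ as local variable at $\theta_j$. For $E>\theta_n$ it is a column of $K^{-1/2}SK^{1/2}$. The data therefore determine it at all energies, including its closed components. They thus determine
$$\Psi_0=(4\pi)^{-1/2}(e^{-iKx}+e^{iKx}R)K^{-1/2}P.$$
The columns of $\Psi=(I+G)\Psi_0$ are regular solutions.

By Propositions 3.1 and 3.2, the resolvent kernel has continuous boundary values outside a finite set. For $h$ of compact support, $(H-E-i0)^{-1}h$ has a free part $e^{iKx}K^{-1/2}\gamma$. Green's identity gives
$$\operatorname{Im}\langle h,(H-E-i0)^{-1}h\rangle=|\gamma|^2=\pi\Big|\int_0^\infty\Psi^\dagger h\,dx\Big|^2.$$
With $\varphi=(I+G)^\dagger h$, Stone's formula now yields
$$\|h\|^2=\int_0^\infty\Big|\int_0^\infty\Psi_0^\dagger\varphi\,dx\Big|^2dE+\sum_i\Big|\int_0^\infty(e^{iKx}c_i)^\dagger\varphi\,dx\Big|^2.\tag{9.3}$$
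The sum runs over all normalized eigenfunctions. The identity extends to $h\in L^1\cap L^2$, and $(I+G)^\dagger$ is a bijection of that space.

As a quadratic form in $\varphi$, the right side of (9.3) depends only on the data. If $\tilde G$ comes from a second problem with the same data, then $(I+G)(I+\tilde G)^{-1}$ is therefore unitary. It is also the identity plus a Volterra operator, so its spectrum is $\{1\}$. It must be the identity.

Hence $G=\tilde G$ and $V=\tilde V$. For $E>\theta_n$ the columns of $\Psi$ span the regular solutions, so the boundary conditions agree as well. ∎

**Theorem 9.2:** *Let $n\ge2$.*

*(a) For every $V\in\mathcal S$ and every boundary condition, there is a continuum of potentials in $\mathcal S$ with the same scattering matrix, eigenvalues and multiplicities. Their boundary conditions have the same $P_D$, so a Dirichlet condition is unchanged.*

*(b) For every $0<a<\sigma$, there is a continuum of real potentials satisfying (9.1) which, under the Dirichlet condition, have no eigenvalues and have $S(E)=-I$ at all energies.*

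*Proof:* Take distinct negative $E_1,E_2$ that are not eigenvalues. Apply Proposition 6.1(c) with $j=l=n$, first at the energies $(E_2,E_1)$ and then at $(E_1,E_2)$. The factors cancel, so the scattering matrix and the eigenvalues are unchanged.

In the second step, $u_1$ may be any regular solution outside two hyperplanes. Since $n\ge2$, this leaves a continuum of lines. We show that different lines give different potentials.

Suppose that two choices give the same potential. For $E>\theta_n$, the two maps (6.2) send each $\psi$ to solutions of the same equation with the same asymptotics. The two maps therefore coincide.

At a fixed $x$, each map is a rational function of $E$ acting on the Cauchy data of $\psi$. Its residue at $E_1$ is $\psi\mapsto v_1[u_1^\dagger;\psi]$, where $v_1$ is the first column of $v$. For large $x$ we have $v_1(x)\ne0$, because the limiting multiplier has a pole at $E_1$. Hence the two choices of $u_1$ are proportional. This proves (a).

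For (b), start from $V=0$ with the Dirichlet condition. Work in the channels $1$ and $n$ only, and use real solutions. Since $\kappa_n-\kappa_1\to\sigma$ as $E\uparrow0$, we may choose $E_1,E_2$ so that $\kappa_n-\kappa_1>a$ at both.

Suppose that the current potential is $O(e^{-ax})$. In this two-channel system, each of the exponents $\pm\kappa_n$ lies at distance greater than $a$ from every other exponent. Solutions of type $\pm n$, and their derivatives, therefore have relative errors $O(e^{-ax})$. The same is then true of $\Omega$, so $(u\Omega^{-1}u^\dagger)'=O(e^{-ax})$.

Both transformations thus preserve (9.1). ∎
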